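\documentclass[12pt]{article}
\usepackage{amscd, amssymb, amsmath}
\usepackage{hyperref}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newenvironment{proof}{{\bf Proof}:}{\hfill$\square$\vskip 4mm}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{problem}[proposition]{Problem}
\newtheorem{construction}[proposition]{Construction}

\newcommand{\sr}{\rightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\Ob}{{\mathcal Ob}}
\newcommand{\wOb}{\wt{\Ob}}
\newcommand{\fam}[1]{\langle #1\rangle}

\begin{document}
\parskip = 2mm
\begin{center}
{\bf\Large Final families and the $(\Pi,\lambda)$-structures defined by universes}

\vspace{3mm}

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
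We give a short proof of Voevodsky's theorem that a $(P,\wt{P})$-structure on a universe $p$ in a locally cartesian closed category defines a $(\Pi,\lambda)$-structure on the C-system $CC({\cal C},p)$, and does so functorially. We regard $I_p(V)$ as the base of a final object in a category of diagrams built on arbitrary pullbacks of $p$. Compatibility with substitution, with $\partial$ and with universe category functors then follows from the uniqueness of a morphism to a final object.
\end{abstract}

\tableofcontents

\subsection{Introduction}

C-systems are Voevodsky's form of the contextual categories of Cartmell \cite{Cartmell}. By \cite{Cfromauniverse}, a category $\cal C$ with a final object and a universe $p:\wt{U}\sr U$ defines a C-system $CC({\cal C},p)$, and a functor of universe categories defines a homomorphism $H$ of these C-systems. Dependent products with the $\beta$- and $\eta$-rules are expressed on a C-system by a $(\Pi,\lambda)$-structure \cite{PiI}.

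The main result of \cite{PiII} obtains such a structure on $CC({\cal C},p)$ from one pullback square in $\cal C$, called a $(P,\wt{P})$-structure \cite[Construction 2.4, Lemma 2.5]{PiII}. It is completed by the theorem that $H$ preserves the resulting structures whenever the functor is compatible with the squares \cite[Theorem 3.3]{PiII}. We prove these results under the original hypotheses, pre-structures included, as Construction \ref{constr}, Lemma \ref{pullback} and Theorem \ref{main}. Lemma \ref{bijection} recovers the classification statement \cite[Lemma 2.6]{PiII}.

The proofs in \cite{PiII} rest on the sixty-page paper \cite{presheaves}, nearly all of which enters the functoriality theorem. The preprint \cite{Pi2015} has a more direct version of the same argument and is the closest earlier work. Both use the presheaf $D_p(-,V)$ of pairs $(A,b)$, where $A:X\sr U$ and $b$ is a morphism to $V$ from the {\em chosen} pullback of $p$ along $A$. A functor need not preserve chosen pullbacks, so its action on pairs involves comparison isomorphisms. One then has to verify that this action is natural in $X$ and in $V$, that it agrees with $H$, and that it is compatible with the representation of $D_p(-,V)$ by an object $I_p(V)$.

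We allow {\em all} pullbacks of $p$. This replaces the presheaf by a category, in which $I_p(V)$ gives a final object. A universe category functor acts on this category by being applied to diagrams, and there is no naturality to verify. Moreover, the equations that define $H$ are, term by term, equations in the definition of a morphism of this category. The functoriality theorem is thereby reduced to composing the three arrows in (\ref{chain}). From the papers cited above we take only the notions that occur in the statements, and we recall the formulas that define them. No lemma of \cite{Pi2015}, \cite{presheaves} or \cite{PiII} is used.

The universal property that we use is not new. It is that of the partial products of Dyckhoff and Tholen \cite{DT}, and a case of the distributivity pullbacks of Weber \cite{Weber}, which are defined as final objects. We prove it in Lemma \ref{final}. The formulas for $\Pi$ and $\lambda$, the proof of the pullback property by applying $Mor(int(\Gamma),-)$, the argument for Lemma \ref{bijection} and the last computation in the proof of Theorem \ref{main} are Voevodsky's. Versions of the construction for a single universe are given by Kapulkin and Lumsdaine \cite{KL} and, in terms of polynomial functors, by Awodey \cite{Awodey} and by Hua and Xu \cite{HuaXu}. For morphisms of models in the presheaf setting see Newstead \cite{Newstead} and Uemura \cite{Uemura}. Our contribution is the use of finality to obtain the identities (\ref{mu.rules}) and (\ref{H.mu}), which carry the weight of the earlier proofs.

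As in \cite{PiII}, composition is written in the diagrammatic order: $f\circ g$ means $f$ followed by $g$. We also keep the pair of headings Problem and Construction. The arguments use neither the excluded middle nor the axiom of choice.

\subsection{The objects $I_p(V)$ and final families}

A universe in $\cal C$ is a morphism $p:\wt{U}\sr U$ with a chosen, or canonical, pullback $(X;A)$ along every $A:X\sr U$. Its projections are $p_A:(X;A)\sr X$ and $Q(A):(X;A)\sr\wt{U}$. For $f:Z\sr X$ the morphism $Q(f,A):(Z;f\circ A)\sr (X;A)$ is defined by
\begin{equation}\label{Q}
Q(f,A)\circ Q(A)=Q(f\circ A),\qquad Q(f,A)\circ p_A=p_{f\circ A}\circ f.
\end{equation}
A universe category is a category with a universe and a final object. Throughout the paper, universe categories are assumed to carry a locally cartesian closed structure and a binary product structure.

The functor $I_p:{\cal C}\sr{\cal C}$ is given by the internal Hom over $U$:
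$$I_p(V)=\underline{Hom}_U((\wt{U},p),(U\times V,pr_1)).$$
We write $r:I_p(V)\sr U$ for its structure morphism and $ev:I_p(V)\times_U\wt{U}\sr U\times V$ for the evaluation. For $v:V\sr W$, the morphism $I_p(v)$ is the morphism over $U$ such that
\begin{equation}\label{Iv}
(I_p(v)\times_U Id_{\wt{U}})\circ ev=ev\circ (Id_U\times v).
\end{equation}

\begin{definition}\label{family}
A $V$-family with base $X$ is a diagram $d=(A,\wt{A},\pi,b)$ of the form
$$
\begin{CD}
V @<b<< Y @>\wt{A}>> \wt{U}\\
@. @V\pi VV @VVpV\\
{} @. X @>A>> U
\end{CD}
$$
whose square is a pullback, not necessarily a canonical one. A morphism $d_1\sr d_2$ is a pair $(f:X_1\sr X_2,\ g:Y_1\sr Y_2)$ such that
\begin{equation}\label{mor}
f\circ A_2=A_1,\qquad g\circ\wt{A}_2=\wt{A}_1,\qquad g\circ\pi_2=\pi_1\circ f,\qquad g\circ b_2=b_1.
\end{equation}
We call $f$ the base of the morphism. With componentwise composition the $V$-families form a category $Fam_p(V)$.
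\end{definition}

A pair $A:X\sr U$, $b:(X;A)\sr V$ gives the family $\fam{A,b}=(A,Q(A),p_A,b)$. The evaluation gives the family $e_V=(r,pr_2,pr_1,ev\circ pr_2)$, with base $I_p(V)$ and with $Y=I_p(V)\times_U\wt{U}$.

\begin{lemma}\label{final}
The family $e_V$ is a final object of $Fam_p(V)$. If $[d]$ denotes the base of the unique morphism $d\sr e_V$ and $[A,b]=[\fam{A,b}]$, then $(A,b)\mapsto [A,b]$ is a bijection
$$\coprod_{A:X\sr U}Mor((X;A),V)\sr Mor(X,I_p(V)).$$
\end{lemma}
\begin{proof}
Fix a pullback square $(A,\wt{A},\pi)$ and consider the equations (\ref{mor}) for a morphism from $(A,\wt{A},\pi,b)$ to $e_V$. The first says that $f$ is a morphism $(X,A)\sr (I_p(V),r)$ over $U$. Since $Y$ is a product of $X$ and $\wt{U}$ over $U$, the second and the third say that $g=f\times_U Id_{\wt{U}}$. The fourth then reads
\begin{equation}\label{transpose}
b=(f\times_U Id_{\wt{U}})\circ ev\circ pr_2.
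\end{equation}
By the universal properties of $\underline{Hom}_U$ and of $U\times V$, this formula is a bijection from the morphisms $f$ over $U$ to the morphisms $b:Y\sr V$. Thus for each $b$ there is exactly one solution $(f,g)$, which is the first assertion. The second follows by taking the canonical squares and summing these bijections over $A$.
\end{proof}

The bijection of the lemma, whose inverse is given by $A=f\circ r$ and (\ref{transpose}), is the one called $\eta$ in \cite{Pi2015} and \cite{presheaves}. Finality gives us two rules. First,
\begin{equation}\label{rule1}
[d_1]=f\circ [d_2]\quad\mbox{for every morphism $(f,g):d_1\sr d_2$,}
\end{equation}
because the right hand side is the base of $d_1\sr d_2\sr e_V$. Second, for $v:V\sr W$ let $v_*:Fam_p(V)\sr Fam_p(W)$ be the functor that replaces $b$ by $b\circ v$ and leaves the pairs $(f,g)$ unchanged. By (\ref{Iv}), $I_p(v)$ is the base of a morphism $v_*(e_V)\sr e_W$. The composition $v_*(d)\sr v_*(e_V)\sr e_W$ therefore shows that
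\begin{equation}\label{rule2}
[v_*(d)]=[d]\circ I_p(v).
\end{equation}

\subsection{Passing from $(P,\wt{P})$ to $(\Pi,\lambda)$ -- the construction}

We recall the C-system $CC({\cal C},p)$ of \cite{Cfromauniverse} and the presheaves of \cite{PiI} on it. The objects $\Gamma$ are generated inductively, together with objects $int(\Gamma)$ of $\cal C$. There is one object of length $0$, and $int$ sends it to the final object. Every $\Gamma$ and $A:int(\Gamma)\sr U$ give an object $(\Gamma,A)$ with $int(\Gamma,A)=(int(\Gamma);A)$. A morphism $f:\Delta\sr\Gamma$ is given by a morphism $int(\Delta)\sr int(\Gamma)$, which we denote by the same letter.

The set $\Ob_1(\Gamma)$ consists of the objects $(\Gamma,A)$. The set $\wOb_1(\Gamma)$ consists of the morphisms $o:\Gamma\sr(\Gamma,A)$ with $o\circ p_A=Id$, and $\partial(o)=(\Gamma,A)$. For $f:\Delta\sr\Gamma$ one has $f^*(\Gamma,A)=(\Delta,f\circ A)$, and $f^*(o)$ is the section of $p_{f\circ A}$ such that
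\begin{equation}\label{restr}
f^*(o)\circ Q(f,A)=f\circ o.
\end{equation}
To treat objects and sections together, from now on $V$ stands for $U$ or $\wt{U}$, and we write $\Ob_n^U=\Ob_n$ and $\Ob_n^{\wt{U}}=\wOb_n$. An element of $\Ob_2^V(\Gamma)$ is an element $x$ of $\Ob_1^V(\Gamma,A)$ for some $A$. We record it as the pair $(A,x)$. Restriction is the iterated canonical pullback and $\partial$ is again the codomain, so that
$$f^*(A,x)=(f\circ A,\,Q(f,A)^*(x)),\qquad \partial(A,o)=(A,\partial(o)).$$

\begin{definition}[\cite{PiI}, \cite{PiII}]\label{structures}
A pre-$(\Pi,\lambda)$-structure is a pair of morphisms of presheaves $\Pi,\lambda$ making the left square below commute. A pre-$(P,\wt{P})$-structure on $p$ is a pair of morphisms $P,\wt{P}$ of $\cal C$ making the right square commute.
\begin{equation}\label{squares}
\begin{CD}
\wOb_2 @>\lambda>> \wOb_1\\
@V\partial VV @VV\partial V\\
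\Ob_2 @>\Pi>> \Ob_1
\end{CD}
\qquad\qquad\qquad
\begin{CD}
I_p(\wt{U}) @>\wt{P}>> \wt{U}\\
@VI_p(p)VV @VVpV\\
I_p(U) @>P>> U
\end{CD}
\end{equation}
In each case the prefix ``pre'' is dropped if the square is a pullback.
\end{definition}

For $x\in\Ob_1^V(\Gamma)$ define $|x|:int(\Gamma)\sr V$ by $|(\Gamma,A)|=A$ and, for a section $o:\Gamma\sr(\Gamma,A)$, by $|o|=o\circ Q(A)$. For $(A,x)\in \Ob_2^V(\Gamma)$ set
$$\mu(A,x)=[A,|x|]:int(\Gamma)\sr I_p(V).$$
In the notation of \cite{PiII}, $|-|$ is $\mu_1$ or $\wt{\mu}_1$, and $\mu$ is $\mu_2$ or $\wt{\mu}_2$.

\begin{lemma}\label{codes}
The functions
$$|-|:\Ob_1^V(\Gamma)\sr Mor(int(\Gamma),V),\qquad \mu:\Ob_2^V(\Gamma)\sr Mor(int(\Gamma),I_p(V))$$
are bijections. They satisfy the following identities, where $f:\Delta\sr\Gamma$ and, in the right column, $V=\wt{U}$:
\begin{align}
|f^*(x)|&=f\circ |x|, & |\partial(x)|&=|x|\circ p,\label{code.rules}\\
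\mu(f^*(z))&=f\circ\mu(z), & \mu(\partial(z))&=\mu(z)\circ I_p(p).\label{mu.rules}
\end{align}
\end{lemma}
\begin{proof}
For $V=U$ the assertions about $|-|$ hold by definition. Since $(int(\Gamma);A)$ is a pullback, $o\mapsto o\circ Q(A)$ is a bijection from the sections of $p_A$ to the morphisms $t:int(\Gamma)\sr\wt{U}$ with $t\circ p=A$. Summing over $A$ gives the bijectivity for $V=\wt{U}$ and the second identity of (\ref{code.rules}). The first is obtained by composing (\ref{restr}) with $Q(A)$.

The bijectivity of $\mu$ now follows from Lemma \ref{final}. Let $z=(A,x)$. By (\ref{code.rules}),
$$\mu(f^*(z))=[f\circ A,\,Q(f,A)\circ|x|],\qquad \mu(\partial(z))=[A,\,|x|\circ p].$$
By (\ref{Q}), the pair $(f,Q(f,A))$ is a morphism $\fam{f\circ A,Q(f,A)\circ|x|}\sr\fam{A,|x|}$. Hence the two identities (\ref{mu.rules}) are instances of (\ref{rule1}) and (\ref{rule2}).
\end{proof}

\begin{problem}\label{prob}
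Given a pre-$(P,\wt{P})$-structure on $p$, to equip $CC({\cal C},p)$ with a pre-$(\Pi,\lambda)$-structure.
\end{problem}
\begin{construction}\label{constr}\rm
Define $\Pi$ on $\Ob_2(\Gamma)$ and $\lambda$ on $\wOb_2(\Gamma)$ by
\begin{equation}\label{Pi}
|\Pi(z)|=\mu(z)\circ P,\qquad |\lambda(z)|=\mu(z)\circ\wt{P}.
\end{equation}
The bijections of Lemma \ref{codes} identify the left square of (\ref{squares}) at $\Gamma$ with the image of the right square under $Mor(int(\Gamma),-)$, naturally in $\Gamma$. Therefore $\Pi$ and $\lambda$ are morphisms of presheaves and the left square commutes.
\end{construction}

\begin{lemma}\label{pullback}
Construction \ref{constr} takes $(P,\wt{P})$-structures to $(\Pi,\lambda)$-structures.
\end{lemma}
\begin{proof}
The functor $Mor(int(\Gamma),-)$ preserves pullbacks, and a square of presheaves that is a pullback at every $\Gamma$ is a pullback.
\end{proof}

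\begin{lemma}\label{bijection}
Suppose that the functor $N:X\mapsto Mor(int(-),X)$ from $\cal C$ to presheaves on $CC({\cal C},p)$ is fully faithful. Then Construction \ref{constr} is a bijection, both on pre-structures and on structures.
\end{lemma}
\begin{proof}
Under the identifications of Lemma \ref{codes} the construction is $(P,\wt{P})\mapsto (N(P),N(\wt{P}))$. This is a bijection on arbitrary pairs of morphisms with the given domains and codomains. The functor $N$ preserves commutative squares and pullbacks and, being fully faithful, reflects them.
\end{proof}

\subsection{Passing from $(P,\wt{P})$ to $(\Pi,\lambda)$ -- the functoriality}

A universe category functor ${\bf\Phi}=(\Phi,\phi,\wt{\phi}):({\cal C},p)\sr({\cal C}',p')$ consists of a functor $\Phi$, which takes the final object to a final object and the canonical squares to pullbacks, and a pullback square
\begin{equation}\label{phi}
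\begin{CD}
\Phi(\wt{U}) @>\wt{\phi}>> \wt{U}'\\
@V\Phi(p)VV @VVp'V\\
\Phi(U) @>\phi>> U'.
\end{CD}
\end{equation}
It is not required to preserve products or internal Homs. For $V=U$ we put $V'=U'$ and $\phi_V=\phi$. For $V=\wt{U}$ we put $V'=\wt{U}'$ and $\phi_V=\wt{\phi}$.

The homomorphism $H:CC({\cal C},p)\sr CC({\cal C}',p')$ is defined in \cite[Section 4]{Cfromauniverse} by induction on length, together with isomorphisms $\psi(\Gamma):int(H(\Gamma))\sr\Phi(int(\Gamma))$. In length $0$ there is only one choice. Then $H(\Gamma,A)=(H(\Gamma),A')$, where $A'$ and $\psi(\Gamma,A)$ are determined by
\begin{equation}\label{H.ob}
\begin{aligned}
\psi(\Gamma)\circ\Phi(A)\circ\phi&=A',\\
\psi(\Gamma,A)\circ\Phi(Q(A))\circ\wt{\phi}&=Q(A'),\\
\psi(\Gamma,A)\circ\Phi(p_A)&=p_{A'}\circ\psi(\Gamma).
\end{aligned}
\end{equation}
On a morphism $f:\Delta\sr\Gamma$ it is determined by
\begin{equation}\label{H.mor}
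H(f)\circ\psi(\Gamma)=\psi(\Delta)\circ\Phi(f).
\end{equation}

The same data define a functor ${\bf\Phi}_V:Fam_p(V)\sr Fam_{p'}(V')$:
$$(A,\wt{A},\pi,b)\mapsto(\Phi(A)\circ\phi,\ \Phi(\wt{A})\circ\wt{\phi},\ \Phi(\pi),\ \Phi(b)\circ\phi_V),\qquad (f,g)\mapsto(\Phi(f),\Phi(g)).$$
Indeed, the square of a family is isomorphic to a canonical square. Its image under $\Phi$ is therefore a pullback, and it remains one after pasting with (\ref{phi}). The equations (\ref{mor}) are preserved because $\Phi$ is a functor. We set
\begin{equation}\label{xi}
\xi_V=[{\bf\Phi}_V(e_V)]:\Phi(I_p(V))\sr I_{p'}(V').
\end{equation}

\begin{remark}\label{samexi}\rm
The morphisms $\xi_U$ and $\xi_{\wt{U}}$ are the morphisms $\xi_{{\bf\Phi},1}$ and $\wt{\xi}_{{\bf\Phi},1}$ that appear in \cite{PiII}. The latter are defined in \cite{presheaves} as $\chi\circ I_{p'}(\phi_V)$, where
$$\chi=[\Phi(r)\circ\phi,\ \iota\circ\Phi(s)].$$
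Here $(r,s)$ is the pair with $[r,s]=Id_{I_p(V)}$, and $\iota$ is the comparison isomorphism from the canonical pullback of $p'$ along $\Phi(r)\circ\phi$ to the pullback $\Phi((I_p(V);r))$. Both morphisms
$$\fam{\Phi(r)\circ\phi,\ \iota\circ\Phi(s)\circ\phi_V}\xrightarrow{(Id,\iota)}{\bf\Phi}_V(\fam{r,s})\longrightarrow{\bf\Phi}_V(e_V)$$
have the identity as base. Thus $\chi\circ I_{p'}(\phi_V)=\xi_V$ by (\ref{rule2}) and (\ref{rule1}).
\end{remark}

\begin{definition}[\cite{PiII}]\label{functors}
A homomorphism $H$ between C-systems with pre-$(\Pi,\lambda)$-structures $(\Pi,\lambda)$ and $(\Pi',\lambda')$ is a $(\Pi,\lambda)$-homomorphism if
$$H(\Pi(z))=\Pi'(H(z)),\qquad H(\lambda(z))=\lambda'(H(z))$$
for all $\Gamma$ and all $z$ in $\Ob_2(\Gamma)$ and in $\wOb_2(\Gamma)$ respectively.

Given pre-$(P,\wt{P})$-structures $(P,\wt{P})$ on $p$ and $(P',\wt{P}')$ on $p'$, a universe category functor $\bf\Phi$ is a pre-$(P,\wt{P})$-functor if
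\begin{equation}\label{Pfunctor}
\Phi(P)\circ\phi=\xi_U\circ P',\qquad \Phi(\wt{P})\circ\wt{\phi}=\xi_{\wt{U}}\circ\wt{P}'.
\end{equation}
For structures the conditions are the same as for the underlying pre-structures.
\end{definition}

\begin{theorem}\label{main}
Let ${\bf\Phi}:({\cal C},p)\sr({\cal C}',p')$ be a pre-$(P,\wt{P})$-functor relative to $(P,\wt{P})$ and $(P',\wt{P}')$. Then $H:CC({\cal C},p)\sr CC({\cal C}',p')$ is a $(\Pi,\lambda)$-homomorphism for the pre-structures given by Construction \ref{constr}.
\end{theorem}
\begin{proof}
For every $\Gamma$ and $x\in\Ob_1^V(\Gamma)$ we have
\begin{equation}\label{H.code}
\psi(\Gamma)\circ\Phi(|x|)\circ\phi_V=|H(x)|.
\end{equation}
For $x=(\Gamma,A)$ this is the first equation of (\ref{H.ob}). For a section $x:\Gamma\sr(\Gamma,A)$, equation (\ref{H.mor}) and the second equation of (\ref{H.ob}) give
$$\psi(\Gamma)\circ\Phi(x\circ Q(A))\circ\wt{\phi}=H(x)\circ\psi(\Gamma,A)\circ\Phi(Q(A))\circ\wt{\phi}=H(x)\circ Q(A').$$

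Now let $z=(A,x)\in\Ob_2^V(\Gamma)$, so that $H(z)=(A',H(x))$. The three equations (\ref{H.ob}), followed by (\ref{H.code}) for $x\in\Ob_1^V(\Gamma,A)$, are exactly the four equations (\ref{mor}) saying that $(\psi(\Gamma),\psi(\Gamma,A))$ is a morphism $\fam{A',|H(x)|}\sr{\bf\Phi}_V(\fam{A,|x|})$. We continue it to the sequence
\begin{equation}\label{chain}
\fam{A',|H(x)|}\xrightarrow{\ \psi(\Gamma)\ }{\bf\Phi}_V(\fam{A,|x|})\xrightarrow{\ \Phi(\mu(z))\ }{\bf\Phi}_V(e_V)\xrightarrow{\ \xi_V\ }e_{V'}
\end{equation}
in $Fam_{p'}(V')$, where each arrow is labelled by its base. The second arrow is the image of $\fam{A,|x|}\sr e_V$ under ${\bf\Phi}_V$, and the third is the one that defines $\xi_V$. The only morphism $\fam{A',|H(x)|}\sr e_{V'}$ has base $\mu(H(z))$, so
\begin{equation}\label{H.mu}
\mu(H(z))=\psi(\Gamma)\circ\Phi(\mu(z))\circ\xi_V.
\end{equation}
For $V=U$ and $V=\wt{U}$ respectively we obtain
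\begin{align*}
|H(\Pi(z))|&=\psi(\Gamma)\circ\Phi(\mu(z))\circ\Phi(P)\circ\phi=\mu(H(z))\circ P'=|\Pi'(H(z))|,\\
|H(\lambda(z))|&=\psi(\Gamma)\circ\Phi(\mu(z))\circ\Phi(\wt{P})\circ\wt{\phi}=\mu(H(z))\circ\wt{P}'=|\lambda'(H(z))|.
\end{align*}
In each line the first equality comes from (\ref{H.code}) and (\ref{Pi}), the second from (\ref{Pfunctor}) and (\ref{H.mu}), and the third from (\ref{Pi}). Since $|-|$ is injective on $\Ob_1^{V'}(H(\Gamma))$, the theorem follows.
\end{proof}

\end{document}
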